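\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ai}{A_{\infty}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bU}{\overline{U}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\bS}{\overline{\Sigma}}

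\title{The Kontsevich--Soibelman conjecture over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich and Soibelman conjectured that, over any graded commutative ring $k$, $\Ai$-pre-categories and $\Ai$-categories with strict identity morphisms have the same quasi-equivalence classes. Efimov established this for essentially small pre-categories over a field. We prove the conjecture in full: the ring is arbitrary, the morphism complexes need not be flat, and the quasi-isomorphism classes of objects may form a proper class.

For small pre-categories we lift the bijection to an equivalence with the $\infty$-category of DG categories. We also show that two quasi-equivalences always suffice to join a pre-category to a strictly unital category, while every small pre-category maps to one by a single quasi-equivalence if and only if all graded $k$-modules are flat.
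\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fukaya's construction \cite{F} gives a Floer complex only when two Lagrangians meet transversally, and a higher product only when a whole sequence of Lagrangians is in general position. Kontsevich and Soibelman \cite{KS} axiomatized the resulting structure under the name of an $\Ai$-pre-category. Homological mirror symmetry, however, is a statement about actual categories. One therefore needs to know that the missing morphisms and products can be supplied, and in an essentially unique way.

\begin{conj}[{\cite[Conjecture 4]{KS}}]\label{conjecture}
Over every graded commutative ring, the quasi-equivalence classes of $\Ai$-pre-categories correspond bijectively to those of $\Ai$-categories with strict identity morphisms.
\end{conj}

Efimov \cite{E} proved this under two assumptions: the ring is a field, and the pre-categories are essentially small. The first gives him minimal models, and the second lets him use Hochschild cohomology. The first assumption excludes natural coefficient rings of Floer theory, such as $\Z$ and the Novikov ring, and the case of rings is recorded as open in the recent paper of Mamaev \cite{Ma}. We remove both assumptions.

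\begin{theo}\label{intro_main}
Let $k$ be any graded commutative ring. The natural maps between the quasi-equivalence classes of
\begin{itemize}
\item[(a)] $\Ai$-categories with strict identity morphisms (and strictly unital functors),
\item[(b)] $\Ai$-categories with weak identity morphisms,
\item[(c)] $\Ai$-pre-categories
\end{itemize}
over $k$ are bijections. No smallness or flatness hypothesis is needed.
\end{theo}

The proof does not use the result of \cite{E}. After resolving the morphism complexes of a pre-category $\cC$, we take the cobar construction of its bar construction, which involves transversal sequences only, and invert the quasi-isomorphisms. The point is to see that the resulting DG category $L(\cC)$ has the correct cohomology. Any given cocycle or coboundary in $L(\cC)$ involves finitely many transversal sequences. The extension property provides an object transversal to all of them, and morphisms into that object can be computed explicitly.

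A bijection of classes says nothing about functors or homotopies between them. Our second result covers these as well.

\begin{theo}\label{intro_infty}
Over any graded commutative ring, the inclusion of small DG categories into small $\Ai$-pre-categories induces an equivalence between their $\infty$-categorical localizations at quasi-equivalences.
\end{theo}

The proof of Theorem \ref{intro_main} joins $\cC$ to a strictly unital category $\cD$ by two quasi-equivalences $\cC\leftarrow\cC'\to\cD$. Over a field one can take $\cC'=\cC$. For small pre-categories we determine exactly when this is always possible.

\begin{theo}\label{intro_sharp}
Every small $\Ai$-pre-category over $k$ admits a quasi-equivalence to a strictly unital $\Ai$-category if and only if every graded $k$-module is flat.
\end{theo}

Several of our tools have a history. The use of one object transversal to a finite family goes back to the Sublemma in \cite{E}. The idea of obtaining Fukaya categories by localization is due to Abouzaid and Seidel, and was developed by Ganatra, Pardon and Shende \cite{GPS1,GPS2} and by Morimura \cite{Mo}. Hanlon \cite[Proposition A.8]{H} applied it to left-ordered pre-categories over a field, and \cite{Ma} gives a direct construction suited to surfaces. These works start from pre-categories with additional structure. For small actual $\Ai$-categories over an ordinary commutative ring, the comparison of the different notions of identity with each other and with DG categories is due to Canonaco, Ornaghi and Stellari \cite{COS}; see also \cite{T}. We include proofs of the parts we need, since our rings are graded and our categories may be large.

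Section \ref{prelim} fixes the definitions. Section \ref{main} proves Theorem \ref{intro_main}. Resolutions and questions of size are dealt with in Subsections \ref{resolutions} and \ref{big}, the category $L(\cC)$ is built in Subsections \ref{envelope} and \ref{localization}, and its cohomology is computed in Subsection \ref{mainlemma}. Subsection \ref{strict} treats strict identities, and Subsection \ref{proof} concludes. Section \ref{infty} proves Theorem \ref{intro_infty}. Section \ref{complements} proves Theorem \ref{intro_sharp} and deduces the companion conjecture on directed pre-categories \cite[Conjecture 5]{KS}.

\section{Preliminaries on $\Ai$-(pre-)categories}\label{prelim}

\subsection{Complexes and size}\label{complexes}

From now on $k$ is a $\Z$- or $\Z/2$-graded ring, commutative in the graded sense. Modules are graded, a complex is a module with a $k$-linear differential of degree $1$, tensor products are over $k$, and the Koszul sign rule applies. We write $sM=M[1]$.

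A complex is \emph{semi-free} if it has a homogeneous basis $G=\bigcup G_i$, where $\varnothing=G_0\subset G_1\subset\cdots$ and $d(G_{i+1})$ lies in the span of $G_i$. It is \emph{h-flat} if its tensor product with every acyclic complex is acyclic. The following facts are standard.
\begin{itemize}
\item Semi-free complexes are h-flat and are closed under tensor products. Over a field every complex is semi-free.
\item If $T$ is semi-free, then $\Hom(T,-)$ preserves quasi-isomorphisms, and every surjective quasi-isomorphism onto $T$ has a section.
\item The h-flat complexes are closed under shifts, direct sums, tensor products, increasing unions, and extensions that split as graded modules.
\end{itemize}

We work in G\"odel--Bernays set theory with global choice. Alternatively, one may fix a universe and read ``set'' and ``class'' as an element and a subset of it. The objects of a (pre-)category form a class, and its morphism complexes are sets. It is \emph{small} if its objects form a set.

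Some auxiliary constructions involve direct sums over all finite sequences of objects, and so give complexes that are proper classes. Their elements are finite expressions, and the usual homological algebra applies to them, quotients being formed by choosing representatives. Such a complex $M$ has \emph{small cohomology} if some set of cocycles represents all its cohomology classes. In this case there is a quasi-isomorphism to $M$ from a semi-free complex that is a set. Indeed, start from the free module on such a set of cocycles and then, countably many times, adjoin a generator killing each homogeneous cocycle whose image in $M$ is a coboundary. Any given homogeneous cocycle can be put in the initial set.

We call a (pre-)category \emph{big} if its morphism complexes are only required to be classes with small cohomology. The ordinary ones are included. Big categories will occur in proofs only.

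\subsection{$\Ai$-pre-categories}

We use the definitions of \cite{KS,E}, written in terms of the bar construction.

\begin{defi}
A \emph{non-unital $\Ai$-pre-category} $\cC$ has a class of objects and a class of non-empty finite sequences of objects, called \emph{transversal}. This class contains all one-term sequences and is closed under passing to non-empty subsequences. For each transversal pair there is a module $\cC(X,Y)$. For each transversal $S=(X_0,\dots,X_n)$ with $n\geq1$ there is a map of degree $1$
\[
b_n:B_S(\cC):=s\cC(X_0,X_1)\otimes\dots\otimes s\cC(X_{n-1},X_n)\to s\cC(X_0,X_n).
\]
Deconcatenation makes $B(\cC)=\bigoplus_S B_S(\cC)$ a cocategory without counits, and the coderivation $b$ with components $b_n$ must satisfy $b^2=0$.

A \emph{functor} $F:\cC\to\cD$ of non-unital pre-categories is a map on objects preserving transversality, together with maps $f_n:B_S(\cC)\to s\cD(FX_0,FX_n)$ of degree $0$, such that the induced morphism of cocategories $f:B(\cC)\to B(\cD)$ commutes with $b$. It is \emph{strict} if $f_n=0$ for $n\geq2$.
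\end{defi}

For a map $\varphi$ with values in $B(\cC)$, we denote by $\varphi_*$ its projection to tensors of length one. The $b_n$ are the usual products $m_n$ with shifted gradings. Thus $\cC(X,Y)$ is a complex under $m_1$, and $m_2$ induces a partially defined associative product on cohomology. Products are written from left to right: $aa'=m_2(a,a')$ for $a:X\to Y$ and $a':Y\to Z$.

\begin{defi}
A closed morphism $w:X\to Y$ of degree $0$ is a \emph{quasi-isomorphism} if multiplication by $w$ is a quasi-isomorphism $\cC(Z,X)\to\cC(Z,Y)$ for every transversal $(Z,X,Y)$, and a quasi-isomorphism $\cC(Y,Z)\to\cC(X,Z)$ for every transversal $(X,Y,Z)$. Objects are \emph{quasi-isomorphic} if they are joined by a chain of quasi-isomorphisms.

An \emph{$\Ai$-pre-category}, or just a pre-category, is a non-unital one with the \emph{extension property}: given an object $X$ and finitely many transversal sequences $S_i$, there are quasi-isomorphisms $X_-\to X\to X_+$ such that every $(X_-,S_i,X_+)$ is transversal.

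Functors between pre-categories are required to preserve quasi-isomorphisms. Such a functor $F:\cC\to\cD$ is a \emph{quasi-equivalence} if all the maps $f_1$ are quasi-isomorphisms of complexes and each object of $\cD$ is quasi-isomorphic to some $FX$. Two pre-categories are \emph{quasi-equivalent} if a finite chain of quasi-equivalences, pointing in either direction, joins them.
\end{defi}

Suppose that two non-unital pre-categories have the same objects and the same transversal sequences. We call a functor between them a \emph{local equivalence} if it is the identity on objects and all $f_1$ are quasi-isomorphisms. It identifies the cohomologies together with their products, so it preserves and reflects quasi-isomorphisms. Hence, if one side has the extension property, then so does the other, and the functor is a quasi-equivalence.

\subsection{Identity morphisms}

Suppose that all sequences in $\cC$ are transversal. Then the extension property holds if and only if the cohomology category $H(\cC)$ has identities, and we call $\cC$ a \emph{weakly unital $\Ai$-category}. Its quasi-isomorphisms are the closed morphisms invertible in $H^0(\cC)$, and the above notions of functor and quasi-equivalence become the usual ones \cite[Section 2]{E}.

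Such a $\cC$ is \emph{strictly unital} if it has elements $e_X\in\cC(X,X)^0$ whose shifts $\one=se_X$ satisfy
\begin{equation}\label{unit_b}
\begin{gathered}
b_2(\one,x)=x,\qquad b_2(x,\one)=(-1)^{|x|+1}x,\\
b_n(\dots,\one,\dots)=0\quad(n\neq2).
\end{gathered}
\end{equation}
A functor between strictly unital categories is \emph{strictly unital} if
\begin{equation}\label{unit_f}
f_1(\one)=\one,\qquad f_n(\dots,\one,\dots)=0\quad(n\geq2).
\end{equation}
DG categories and DG functors are always strictly unital in this paper.

\begin{remark}\label{cancel}
Let $b_n$ and $f_n$ be any maps satisfying \eqref{unit_b} and \eqref{unit_f}. Then $(b^2)_*$ and $(bf-fb)_*$ vanish on every tensor with a factor $\one$. Indeed, a term can be non-zero only if that factor enters some $b_2$, directly or through $f_1$, and these terms cancel in pairs.
\end{remark}

We shall speak of three \emph{types}: pre-categories, weakly unital categories, and strictly unital categories. Functors of the third type are strictly unital. A chain of quasi-equivalences has a given type if all its terms and arrows do.

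\section{Main Theorem}\label{main}

A (pre-)category is called \emph{h-flat}, respectively \emph{semi-free}, if its morphism complexes are sets and have that property. For a semi-free category of the strictly unital type we also require each $e_X$ to belong to the basis.

\begin{theo}\label{main_theo}
\begin{enumerate}
\item For every pre-category $\cC$ there are quasi-equivalences
\[
\cC\leftarrow\cC'\to\cD,
\]
both identical on objects, where $\cC'\to\cC$ is a local equivalence and $\cD$ is a strictly unital category. If $\cC$ is semi-free, one can take $\cC'=\cC$.
\item If two strictly unital categories are quasi-equivalent as pre-categories, then they are joined by a chain of quasi-equivalences of the strictly unital type.
\end{enumerate}
\end{theo}

This implies Theorem \ref{intro_main}. By (1) and (2), the map from the classes in (a) to those in (c) is bijective. If $\cC$ is weakly unital then so is $\cC'$, so the map from (a) to (b) is surjective. Hence all the maps are bijective.

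\subsection{Semi-free resolutions}\label{resolutions}

Our substitute for minimal models is the following version of Kadeishvili's argument \cite{Ka}.

\begin{lemma}\label{transfer}
Let $\cC$ be big, of any of the three types. There is a local equivalence $\cC'\to\cC$ of that type with $\cC'$ semi-free. For the first two types, the semi-free complexes $\cC'(X,Y)$ and the quasi-isomorphisms $f_1:\cC'(X,Y)\to\cC(X,Y)$ can be prescribed.
\end{lemma}

We call $\cC'$ a \emph{resolution} of $\cC$.

\begin{proof}
Choose the complexes and the maps $f_1$ as in Subsection \ref{complexes}. For the third type, include a closed basis element $e_X$ mapping to the identity of $X$.

Let $n\geq2$, and suppose that $b_j$ and $f_j$ are defined for $j<n$ and satisfy the relations of arity less than $n$. Fix a transversal $S=(X_0,\dots,X_n)$. The complex $T=B_S(\cC')$, with the differential induced by $b_1$, is semi-free. Give $b_n$ and $f_n$ the provisional value zero on $T$, except that for the third type we use \eqref{unit_b} and \eqref{unit_f} on basis tensors containing $\one$. Put
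\[
\alpha=(b^2)_*|_T,\qquad \beta=(bf-fb)_*|_T.
\]
The coderivations $b^2$ and $bf-fb$ vanish on shorter tensors, so on $T$ they equal $\alpha$ and $\beta$. Therefore the identities $b\,b^2=b^2\,b$ and $b(bf-fb)+(bf-fb)b=-fb^2$ give
\[
\partial\alpha=0,\qquad\partial\beta=-f_1\alpha,
\]
where $\partial$ is the differential of $\Hom(T,-)$. Replacing $(b_n,f_n)$ by $(b_n+x,f_n+y)$ changes $(\alpha,\beta)$ to $(\alpha+\partial x,\ \beta+\partial y-f_1x)$.

The map $\Hom(T,f_1)$ is a quasi-isomorphism. Since $f_1\alpha$ is exact, we have $\alpha=-\partial x_0$ for some $x_0$. Then $\beta-f_1x_0$ is closed, so it equals $f_1x_1-\partial y$ with $x_1$ closed. With $x=x_0+x_1$ and this $y$, both relations of arity $n$ hold.

For the third type, $\alpha$ and $\beta$ vanish on the subcomplex $T_0$ spanned by the tensors containing $\one$, by Remark \ref{cancel}. The quotient $T/T_0$ is semi-free. Using it in place of $T$ gives $x$ and $y$ that vanish on $T_0$, so \eqref{unit_b} and \eqref{unit_f} are preserved.

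The data chosen for $S$ form a set and depend only on the data chosen for subsequences of $S$. So the recursion is legitimate for any class of objects.
\end{proof}

\subsection{From big to ordinary}\label{big}

\begin{lemma}\label{lift}
Let $F:\cA\to\cE$ be a quasi-equivalence and $G:\cD\to\cE$ a local equivalence, all big and of the same type. Then there are a semi-free $\cN$, a local equivalence $\cN\to\cA$, and a quasi-equivalence $\cN\to\cD$ agreeing with $F$ on objects, all of that type. For the first two types, if $\cA$ is semi-free then one can take $\cN=\cA$.
\end{lemma}

\begin{proof}
We first construct the homotopy fibre product $\cM$. It has the objects and transversal sequences of $\cA$, and
\[
s\cM(X,Y)=s\cA(X,Y)\oplus s\cD(FX,FY)\oplus\cE(FX,FY).
\]
The first two projections extend to morphisms of cocategories $p_{\cA}$ and $p_{\cD}$. Put $f'=fp_{\cA}$ and $g'=gp_{\cD}$. Let $h:s\cM\to s\cE$ be the third projection followed by $s$; it has degree $-1$. Let $\Theta:B(\cM)\to B(\cE)$ be the $(f',g')$-coderivation whose only component is $h$. Thus $\Delta\Theta=(f'\otimes\Theta+\Theta\otimes g')\Delta$.

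Define a coderivation $b$ on $B(\cM)$ by requiring that $p_{\cA}$ and $p_{\cD}$ commute with $b$ and that
\begin{equation}\label{third}
h\,b_*=(f'-g'-b\Theta)_*.
\end{equation}
Then $f'-g'-b\Theta-\Theta b$ is an $(f',g')$-coderivation with zero projection, so it vanishes. Consequently
\[
\Theta b^2=(f'-g')b-b\Theta b=b(f'-g')-b(f'-g'-b\Theta)=0.
\]
Also $p_{\cA}b^2=0$ and $p_{\cD}b^2=0$. Hence all three components of $(b^2)_*$ vanish, and $b^2=0$.

The map $\cM(X,Y)\to\cA(X,Y)$ is surjective, and its kernel is a shifted cone of $g_1$. So $p_{\cA}$ is a local equivalence. The functors $Fp_{\cA}$ and $Gp_{\cD}$ agree on cohomology, so $p_{\cD}$ is a quasi-equivalence.

For the third type, put $\one=(\one,\one,0)$. On tensors containing $\one$, the right side of \eqref{third} vanishes except in arity two, where it gives $hb_2(\one,x)=hx$ and $hb_2(x,\one)=(-1)^{|x|+1}hx$. Thus $\cM$, $p_{\cA}$ and $p_{\cD}$ are strictly unital.

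Now let $\cN$ be a resolution of $\cM$. If $\cA$ is semi-free and the type is one of the first two, prescribe the maps $\cN(X,Y)\to\cM(X,Y)$ to be sections of $\cM(X,Y)\to\cA(X,Y)$. The composite $\cN\to\cA$ then has the identity as its linear part. It is therefore invertible, and we identify $\cN$ with $\cA$.
\end{proof}

\begin{cor}\label{shrink}
If two ordinary (pre-)categories are joined by a chain of quasi-equivalences between big ones, then they are joined by a chain of the same type between ordinary ones.
\end{cor}

\begin{proof}
Choose a resolution of every term. For an arrow $\cA\to\cE$ of the chain, Lemma \ref{lift} applied to $\cA'\to\cE\leftarrow\cE'$ joins the resolutions $\cA'$ and $\cE'$ through a semi-free term.
\end{proof}

\subsection{The DG envelope}\label{envelope}

For a non-unital pre-category $\cC$, let $U(\cC)$ be the cobar construction of $B(\cC)$, with identities adjoined. As a graded category it is freely generated by $s^{-1}B(\cC)$. We write the generators as \emph{blocks} $[a_1|\dots|a_n]$, where the \emph{letters} $a_i$ are morphisms of $\cC$ along a transversal sequence. A \emph{word} is a product of composable blocks. The full sequence of objects of a word need not be transversal. The differential is a signed sum of terms of two kinds: one applies some $m_j$ inside a block, or one cuts a block in two. Let $\bU(\cC)\subset U(\cC)$ be the span of the non-empty words.

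The universal twisting cochain is a functor of non-unital pre-categories
\[
\iota:\cC\to\bU(\cC)\subset U(\cC),\qquad\iota_1(a)=[a],
\]
whose higher components are, up to sign, the longer blocks. Composition with $\iota$ identifies DG functors $U(\cC)\to\cD$ with functors of non-unital pre-categories from $\cC$ to a DG category $\cD$. In particular, each functor $F$ induces a DG functor $U(F)$, and $\iota$ is natural.

Filter $U(\cC)(X,Y)$ by the number of letters, and each subquotient by the number of blocks. These filtrations split as graded modules, and the final subquotients are sums of shifted tensor products of morphism complexes of $\cC$. Hence \emph{if $\cC$ is small and h-flat, then $U(\cC)$ is h-flat}.

\begin{lemma}\label{cone}
Let $Z$ be an object of a non-unital pre-category $\cC$. Suppose that $(Y_0,\dots,Y_r,Z)$ is transversal whenever $(Y_0,\dots,Y_r)$ and $(Y_r,Z)$ are. Then
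\[
\iota_1:\cC(X,Z)\to\bU(\cC)(X,Z)
\]
is a quasi-isomorphism for each transversal pair $(X,Z)$. The dual statement, with $Z$ placed first, also holds.
\end{lemma}

\begin{proof}
Let $F_n$ be the subcomplex spanned by the words with at most $n$ letters, so that $F_1=\cC(X,Z)$. For $n\geq2$ write $F_n/F_{n-1}=G'\oplus G''$, where the last block has one letter in $G'$ and more than one in $G''$. Then $G'$ is a subcomplex. The component $G''\to G'$ of the differential is
\[
u\,[a_1|\dots|a_r|a]\mapsto\pm u\,[a_1|\dots|a_r][a].
\]
By the hypothesis on $Z$, this map is bijective. So $F_n/F_{n-1}$ is the cone of an isomorphism, and is acyclic.
\end{proof}

\subsection{Localization}\label{localization}

Let $\cD$ be a DG category and $W$ a class of closed morphisms of degree $0$. Following Drinfeld \cite{D}, adjoin to $\cD$ the cones $c_w$ of all $w\in W$, as twisted complexes. Then freely adjoin endomorphisms $\varepsilon_w$ of $c_w$ of degree $-1$, with $d\varepsilon_w=\id$. Denote by $\cD[W^{-1}]$ the full subcategory on the original objects. As a graded module, $\cD[W^{-1}](X,Y)$ is the direct sum of $\cD(X,Y)$ and the modules
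\begin{equation}\label{summand}
\cD(X,c_{w_1})\otimes k\varepsilon_{w_1}\otimes\cD(c_{w_1},c_{w_2})\otimes\dots\otimes k\varepsilon_{w_n}\otimes\cD(c_{w_n},Y),
\end{equation}
where $n\geq1$ and $w_i\in W$. The differential is that of the tensor product, plus terms that lower $n$. The construction is functorial in the pair $(\cD,W)$. Each $w\in W$ is invertible in $H^0(\cD[W^{-1}])$, because its cone has become contractible.

The next lemma is standard; compare \cite[Section 3.1]{GPS1}.

\begin{lemma}\label{local}
Fix an object $Y$. For $w:X_1\to X_2$ in $W$, let $w^*:\cD(X_2,Y)\to\cD(X_1,Y)$ be multiplication by $w$. Assume one of the following:
\begin{itemize}
\item[(i)] $\cD$ is h-flat and each $w^*$ is a quasi-isomorphism;
\item[(ii)] each $w^*$ is a homotopy equivalence.
\end{itemize}
Then $\cD(X,Y)\to\cD[W^{-1}](X,Y)$ is a quasi-isomorphism for all $X$.
\end{lemma}

\begin{proof}
Filter by $n$. The last factor of \eqref{summand} is a shifted cone of $w_n^*$. In case (i) it is acyclic and the other factors are h-flat. In case (ii) it is contractible. In both cases the subquotients with $n\geq1$ are acyclic.
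\end{proof}

For a pre-category $\cC$ we now put
\[
L(\cC)=U(\cC)[W^{-1}],\qquad W=\{[w]\mid w\text{ is a quasi-isomorphism in }\cC\},
\]
and let $\eta:\cC\to L(\cC)$ be the composite of $\iota$ with the localization. It preserves quasi-isomorphisms by construction. Functors of pre-categories induce DG functors on $L$, and $\eta$ is natural.

\subsection{Main Lemma}\label{mainlemma}

\begin{lemma}\label{main_lemma}
If $\cC$ is an h-flat pre-category, then $\eta_1:\cC(X,Y)\to L(\cC)(X,Y)$ is a quasi-isomorphism for every transversal pair $(X,Y)$.
\end{lemma}

\begin{proof}
Consider finite sets $\cK$ of transversal sequences that contain $(X,Y)$ and are closed under passing to non-empty subsequences. Keeping only the sequences in $\cK$ gives a non-unital pre-category $\cC_{\cK}$ with finitely many objects. Let $W_{\cK}$ consist of the $[w]$, where $w:X_1\to X_2$ is a quasi-isomorphism of $\cC$ and $(X_1,X_2)\in\cK$. Put $L_{\cK}=U(\cC_{\cK})[W_{\cK}^{-1}]$. Then $L(\cC)(X,Y)$ is the directed union of its subcomplexes $L_{\cK}(X,Y)$.

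Fix $\cK$. By the extension property, there is a quasi-isomorphism $v:Y\to Y_+$ such that $(S,Y_+)$ is transversal for all $S\in\cK$. Form a non-unital pre-category $\cA$ by adding to $\cC_{\cK}$ a new object $\infty$, a formal copy of $Y_+$. The transversal sequences of $\cA$ are $(\infty)$ and the sequences $S$ and $(S,\infty)$ with $S\in\cK$. Its morphisms and products are those of $\cC$, with $Y_+$ in place of $\infty$. Put
\[
\cM=U(\cA)[W_{\cK}^{-1}].
\]
The inclusion of $\cC_{\cK}$ and the substitution $\infty\mapsto Y_+$ induce DG functors $L_{\cK}\to\cM\to L(\cC)$.

The object $\infty$ satisfies the hypothesis of Lemma \ref{cone}. Hence, for every object $X_1$ of $\cC_{\cK}$, we have an isomorphism
\[
H\cC(X_1,Y_+)\cong HU(\cA)(X_1,\infty).
\]
Let $[w]:X_1\to X_2$ belong to $W_{\cK}$. Since $\iota$ is multiplicative on cohomology, these isomorphisms identify multiplication by $[w]$ with multiplication by $w$. The latter is bijective, because $(X_1,X_2,Y_+)$ is transversal. As $U(\cA)$ is h-flat, Lemma \ref{local}(i) applies to the object $\infty$. Thus $a\mapsto[a]$ induces an isomorphism
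\[
\theta:H\cC(X,Y_+)\xrightarrow{\ \sim\ }H\cM(X,\infty).
\]
We obtain a commutative diagram
\[
\begin{CD}
H\cC(X,Y) @>>> HL_{\cK}(X,Y) @>>> HL(\cC)(X,Y)\\
@V\cdot v VV @V\cdot[v] VV @V\cdot[v] VV\\
H\cC(X,Y_+) @>\theta>> H\cM(X,\infty) @>>> HL(\cC)(X,Y_+).
\end{CD}
\]
The left vertical map is bijective because $(X,Y,Y_+)$ is transversal. The right one is bijective because $[v]$ is invertible in $H^0L(\cC)$.

Suppose that $a\in H\cC(X,Y)$ maps to zero in $HL(\cC)(X,Y)$. It then maps to zero in $HL_{\cK}(X,Y)$ for some $\cK$. The diagram for this $\cK$ gives $\theta(av)=0$, so $a=0$.

Now let $u\in HL(\cC)(X,Y)$. It comes from a class $u_{\cK}\in HL_{\cK}(X,Y)$ for some $\cK$. In the diagram for this $\cK$, we can write $u_{\cK}[v]=\theta(av)$ with $a\in H\cC(X,Y)$. Then $u[v]=\eta_1(a)[v]$ in $HL(\cC)(X,Y_+)$, so $u=\eta_1(a)$.
\end{proof}

\begin{cor}\label{L}
Let $\cC$ be an h-flat pre-category.
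\begin{enumerate}
\item $L(\cC)$ is a big DG category and $\eta$ is a quasi-equivalence.
\item A DG functor $G:L(\cC)\to\cD$ is a quasi-equivalence if $G\eta$ is. In particular, $L$ preserves quasi-equivalences between h-flat pre-categories.
\item Two objects are quasi-isomorphic in $\cC$ if and only if they are isomorphic in $H^0L(\cC)$.
\end{enumerate}
\end{cor}

\begin{proof}
For any objects $X$ and $Y$, choose a quasi-isomorphism $v:Y\to Y_+$ with $(X,Y_+)$ transversal. Multiplication by $[v]$ identifies $HL(\cC)(X,Y)$ with $HL(\cC)(X,Y_+)\cong H\cC(X,Y_+)$. This gives (1). It also reduces (2) to transversal pairs, where the claim follows from Lemma \ref{main_lemma}.

For (3), an isomorphism $X\to Y$ in $H^0L(\cC)$, multiplied by $[v]$, is the class of $[w]$ for some closed $w\in\cC(X,Y_+)^0$. Since $[w]$ is invertible, Lemma \ref{main_lemma} shows that $w$ is a quasi-isomorphism. The converse holds by construction.
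\end{proof}

\begin{cor}\label{classes}
Every quasi-equivalence of pre-categories $F:\cC\to\cD$ induces a bijection on quasi-isomorphism classes of objects.
\end{cor}

\begin{proof}
Lemma \ref{lift} gives a quasi-equivalence of resolutions $\cC'\to\cD'$ that agrees with $F$ on objects. Apply parts (2) and (3) of Corollary \ref{L}.
\end{proof}

\subsection{Strict identities}\label{strict}

Let $\cA$ be a strictly unital category. Let $V(\cA)$ be the quotient of $U(\cA)$ by the ideal generated by the elements $[e_X]-\id_X$ and by the blocks of length at least two that contain an identity. This is a DG ideal, by the cancellation in Remark \ref{cancel}. The functor $\iota:\cA\to V(\cA)$ is universal among strictly unital functors to DG categories. Let $\hV(\cA)$ be the localization of $V(\cA)$ at all closed morphisms of degree $0$ that are invertible in $H^0V(\cA)$. Both constructions are natural for strictly unital functors.

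\begin{prop}\label{V}
The functors $\cA\to V(\cA)\to\hV(\cA)$ are strictly unital local equivalences. Every quasi-equivalence $\cC\to V(\cA)$ from an h-flat pre-category induces a DG quasi-equivalence $L(\cC)\to\hV(\cA)$.
\end{prop}

For small categories over an ordinary ring, the statement about $\cA\to V(\cA)$ is contained in \cite{COS}.

\begin{proof}
Write $V=V(\cA)$. By the universal property, a strictly unital $\Ai$-module over $\cA$ is the same as a DG module over $V$ with the same underlying complexes. Fix $Y$ and consider the modules $M=\cA(-,Y)$ and $N=V(-,Y)$. The chain map $N\to M$, $u\mapsto u\cdot e_Y$, is left inverse to $\iota_1$. So $\iota_1$ is injective on cohomology.

The components of $\iota$ define a closed, strictly unital morphism of $\Ai$-modules $M\to N$ with linear part $\iota_1$. Its cone is again a strictly unital $\Ai$-module. Hence we have an exact sequence of DG modules over $V$
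\[
0\to N\to\operatorname{Cone}\to M[1]\to0.
\]
Its connecting map is $H(\iota_1)$, which is therefore $H(V)$-linear. The image of this map contains the class of $\iota_1(e_Y)=\id_Y$, and this class generates $H(N)$. So $H(\iota_1)$ is surjective.

Morphisms invertible in $H^0V$ act on the morphism complexes of $V$ by homotopy equivalences. Thus $V\to\hV(\cA)$ is a local equivalence by Lemma \ref{local}(ii).

Finally, a quasi-equivalence $\cC\to V$ corresponds to a DG functor $U(\cC)\to V$ that takes each $[w]\in W$ to a morphism invertible in $H^0V$. The induced functor $L(\cC)\to\hV(\cA)$ is a quasi-equivalence by Corollary \ref{L}(2).
\end{proof}

\subsection{Proof of Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main_theo}]
(1) Let $\cC'$ be a resolution of $\cC$, or $\cC$ itself if it is semi-free. By Corollary \ref{L}, $\eta:\cC'\to L(\cC')$ is a quasi-equivalence to a big DG category. Let $\cD\to L(\cC')$ be a resolution of the strictly unital type. Lemma \ref{lift}, applied to these two functors as functors of pre-categories, gives a quasi-equivalence $\cC'\to\cD$ that is identical on objects.

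(2) Let strictly unital categories $\cA$ and $\cB$ be joined by a chain of quasi-equivalences of pre-categories. Resolve all its terms, using resolutions $\cA'$ and $\cB'$ of the strictly unital type at the two ends. By Lemma \ref{lift}, $\cA'$ and $\cB'$ are joined by a chain of quasi-equivalences of semi-free pre-categories. By Corollary \ref{L}, $L(\cA')$ and $L(\cB')$ are joined by a chain of DG quasi-equivalences of big DG categories. Proposition \ref{V} provides strictly unital quasi-equivalences
\[
\cA\leftarrow\cA'\to\hV(\cA')\leftarrow L(\cA'),
\]
and likewise for $\cB$. Thus $\cA$ and $\cB$ are joined by a chain of the strictly unital type with big terms. Corollary \ref{shrink} replaces it by a chain with ordinary terms.
\end{proof}

\begin{remark}
By Corollary \ref{classes}, essential smallness is invariant under quasi-equivalences. So the bijections restrict to essentially small (pre-)categories, and for a field we recover the theorem of \cite{E}.
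\end{remark}

\section{The $\infty$-category of $\Ai$-pre-categories}\label{infty}

In this section all (pre-)categories are small. Consider the inclusions
\begin{equation}\label{inclusions}
\mathbf{DG}\subset\mathbf{Str}\subset\mathbf{Weak}\subset\mathbf{Pre}.
\end{equation}
Here $\mathbf{DG}$ consists of DG categories and DG functors. The other three consist of strictly unital categories, weakly unital categories and pre-categories, each with the $\Ai$-functors of its type.

\begin{theo}\label{infty_theo}
Each inclusion in \eqref{inclusions} induces an equivalence of $\infty$-categorical localizations at quasi-equivalences.
\end{theo}

For ordinary commutative rings, the first two equivalences are part of \cite[Theorem A]{COS}. The difficulty with the third is that $L$ requires a resolution, and the resolutions of Lemma \ref{transfer} are not functorial. We first make all functors strict, and then resolve.

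\subsection{Making functors strict}

The following construction is a two-sided relative of the universal decorated poset of \cite[Section 2.3]{GPS2}.

Let $\cC$ be a pre-category. We define \emph{marked objects} inductively. A marked object is a triple $p=(|p|,\epsilon_p,\Sigma_p)$, where $|p|\in\Ob\cC$, $\epsilon_p\in\{+,-\}$, and $\Sigma_p$ is a finite set of previously constructed marked objects such that $q\in\Sigma_p$ implies $\Sigma_q\subset\Sigma_p$. It must also satisfy condition $(*)$ below.

Write $q\prec p$ if $q\in\Sigma_p$; this is a strict partial order. Put $\bS_p=\Sigma_p\cup\{p\}$. Write $p\rightsquigarrow q$ if either $p\prec q$ and $\epsilon_q=+$, or $q\prec p$ and $\epsilon_p=-$. A sequence $S=(p_0,\dots,p_n)$ is \emph{ordered} if $p_i\rightsquigarrow p_j$ for all $i<j$. The condition on $p$ is:
\begin{itemize}
\item[$(*)$] for every ordered $S$ in $\bS_p$, the sequence $|S|=(|p_0|,\dots,|p_n|)$ is transversal in $\cC$.
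\end{itemize}
The entries of an ordered sequence are distinct and form a chain for $\prec$. If $n\geq1$, the largest entry comes first when its sign is $-$, and last when its sign is $+$. Condition $(*)$ for the largest entry shows that $|S|$ is transversal for every ordered $S$.

Let $P(\cC)$ be the non-unital pre-category of marked objects, with the ordered sequences as transversal sequences and with morphisms and products taken from $\cC$. Let $\pi:P(\cC)\to\cC$ be the strict functor $p\mapsto|p|$.

\begin{lemma}\label{P}
$P(\cC)$ is a pre-category and $\pi$ is a quasi-equivalence. Both are natural in $\cC\in\mathbf{Pre}$.
\end{lemma}

\begin{proof}
The functor $\pi$ is surjective on objects and bijective on morphism complexes, and it reflects quasi-isomorphisms. Call a finite set $\Sigma$ of marked objects \emph{closed} if $q\in\Sigma$ implies $\Sigma_q\subset\Sigma$. Every finite set lies in a closed one, and a closed set contains only finitely many ordered sequences.

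Let $\Sigma$ be closed and $p\in\Sigma$. Choose quasi-isomorphisms $X_-\to|p|\to X_+$ such that $(X_-,|S|,X_+)$ is transversal for all ordered $S$ in $\Sigma$. Then $p_-=(X_-,-,\Sigma)$ and $p_+=(X_+,+,\Sigma\cup\{p_-\})$ are marked objects, and all $(p_-,S,p_+)$ are ordered. This proves the extension property.

Next, let $w:p\to q$ be a quasi-isomorphism in $P(\cC)$, and let $(Z,|p|,|q|)$ be transversal in $\cC$. Take a closed $\Sigma$ containing $p$ and $q$. Choose a quasi-isomorphism $v:Z_-\to Z$ such that $(Z_-,Z,|p|,|q|)$ and all $(Z_-,|S|)$, with $S$ ordered in $\Sigma$, are transversal. Then $r=(Z_-,-,\Sigma)$ is a marked object and $(r,p,q)$ is ordered. So $w$ induces an isomorphism $H\cC(Z_-,|p|)\to H\cC(Z_-,|q|)$. Multiplication by $v$ identifies it with the map $H\cC(Z,|p|)\to H\cC(Z,|q|)$. Together with the dual argument, this shows that $\pi$ preserves quasi-isomorphisms. Hence $\pi$ is a quasi-equivalence.

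For a functor $F:\cC\to\cD$, put inductively $Fp=(F|p|,\epsilon_p,\{Fq\mid q\in\Sigma_p\})$. Any chain in $\bS_{Fp}$ lifts to a chain in $\bS_p$ with the same signs: lift its largest element first and proceed downwards. So $Fp$ satisfies $(*)$. The map $p\mapsto Fp$ preserves ordered sequences, and with the components of $F$ it defines $P(F)$. This functor preserves quasi-isomorphisms because $\pi$ preserves and reflects them.
\end{proof}

For $p\rightsquigarrow q$, let $r$ be the larger of $p$ and $q$. Define
\[
O(\cC)(p,q)\subset\bU(P(\cC))(p,q)
\]
as the subcomplex spanned by the words all of whose objects lie in $\bS_r$. The largest entry of an ordered sequence is at one of its ends. It follows that concatenation makes $O(\cC)$ a non-unital pre-category, with the same transversal sequences as $P(\cC)$ and with $m_n=0$ for $n\geq3$. It also follows that $\iota$ restricts to a functor $\iota:P(\cC)\to O(\cC)$.

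In the restriction of $P(\cC)$ to $\bS_r$, the object $r$ satisfies the hypothesis of Lemma \ref{cone} if $\epsilon_r=+$, and the dual hypothesis if $\epsilon_r=-$. So $\iota:P(\cC)\to O(\cC)$ is a local equivalence, and $O(\cC)$ is a pre-category.

For every functor $F$, the DG functor $U(P(F))$ restricts to a \emph{strict} functor $O(F)$, compatible with $\iota$. Likewise $U(\pi)$ restricts to a natural strict functor of non-unital pre-categories
\[
\rho:O(\cC)\to\bU(\cC),\qquad\rho\iota=\iota\pi.
\]

\subsection{Functorial resolutions}

\begin{lemma}\label{Q}
On the category of small pre-categories and strict functors there is an endofunctor $Q$ with semi-free values, together with a natural strict local equivalence $\tau:Q(\cC)\to\cC$.
\end{lemma}

\begin{proof}
We use a resolution with chosen lifts, in the spirit of \cite{Ga}. Let $M$ be a complex and put $G_0=\varnothing$. Let $G_{i+1}$ consist of the symbols $\langle z,a\rangle$, of any degree $j$, where $a\in M^j$, $z$ is a cocycle of degree $j+1$ in the free module on $G_i$, and $\tau z=da$. Put
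\[
d\langle z,a\rangle=z,\qquad\tau\langle z,a\rangle=a.
\]
Then $G_i\subset G_{i+1}$, and the free module $QM$ on $\bigcup G_i$ is semi-free. The map $\tau:QM\to M$ is a quasi-isomorphism: a cocycle $a$ is the image of $\langle0,a\rangle$, and a cocycle $z$ with $\tau z=da$ is the differential of $\langle z,a\rangle$. A chain map $\varphi$ induces $Q\varphi\langle z,a\rangle=\langle Q\varphi(z),\varphi(a)\rangle$. The \emph{level} of a basis element is the least $i$ such that it lies in $G_i$.

Put $sQ(\cC)(X,Y)=Q(s\cC(X,Y))$. We define $b_n$ on tensors $x=x_1\otimes\dots\otimes x_n$ of basis elements, by induction on $n\geq2$ and then on the sum of the levels. The $\Ai$-relation for $x$ has the form $b_1b_n(x)=z(x)$, where $z(x)$ involves only values already defined.

The element $z(x)$ is closed. Indeed, give the undefined values of $b_n$ the provisional value zero. In the notation of the proof of Lemma \ref{transfer}, we have $\alpha(x)=-z(x)$ and $b_1\alpha(x)=\alpha(dx)$, and $\alpha(dx)=0$ by induction. Moreover $\tau z(x)=b_1b_n(\tau x)$, by induction and the $\Ai$-relation in $\cC$. So we may set
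\[
b_n(x)=\langle z(x),b_n(\tau x)\rangle.
\]
This defines $Q(\cC)$ and makes $\tau$ a strict local equivalence. For a strict functor $F$, the maps $Qf_1$ take basis elements to basis elements and respect the symbols $\langle\,,\rangle$. By the same induction they commute with all $b_n$.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem \ref{infty_theo}]
Put $\Phi=LQO:\mathbf{Pre}\to\mathbf{DG}$. If $F$ is a quasi-equivalence, then so is $P(F)$, by Lemma \ref{P} and Corollary \ref{classes}. Hence so are $O(F)$ and $QO(F)$, and so is $\Phi(F)$ by Corollary \ref{L}.

In each of the four categories \eqref{inclusions} we join the identity functor to $\Phi$ by natural quasi-equivalences belonging to that category:
\begin{align*}
\mathbf{Pre}:&\quad\cC\leftarrow P(\cC)\to O(\cC)\leftarrow QO(\cC)\to\Phi(\cC),\\
\mathbf{Weak}:&\quad\cC\to\bU(\cC)\leftarrow Q\bU(\cC)\to LQ\bU(\cC)\leftarrow\Phi(\cC),\\
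\mathbf{Str}:&\quad\cC\to V(\cC)\to\hV(\cC)\leftarrow\Phi(\cC),\\
\mathbf{DG}:&\quad\cC\leftarrow V(\cC)\to\hV(\cC)\leftarrow\Phi(\cC).
\end{align*}
The first line has already been established. In the second, $\cC\to\bU(\cC)$ is a local equivalence by Lemma \ref{cone}, since all sequences are transversal. Then $\rho$ is a quasi-equivalence because $\rho\iota=\iota\pi$, and the last arrow is $LQ(\rho)$. The third line is Proposition \ref{V}, applied to the quasi-equivalence
\[
QO(\cC)\to O(\cC)\to\bU(\cC)\to V(\cC).
\]
In the fourth line, $V(\cC)\to\cC$ is the DG functor corresponding to $\id_{\cC}$. It is left inverse to $\iota$, so it is a quasi-equivalence.

A natural transformation whose components are quasi-equivalences becomes invertible after localization. So, for each category in \eqref{inclusions}, $\Phi$ induces an inverse to the functor induced by the inclusion of $\mathbf{DG}$. The theorem follows.
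\end{proof}

\section{Complements}\label{complements}

\subsection{When one quasi-equivalence is enough}

\begin{proof}[Proof of Theorem \ref{intro_sharp}]
Suppose that all graded $k$-modules are flat. Any complex $T$ is an extension of two flat modules with zero differential, namely its cocycles and the quotient by them. This extension stays exact after any tensor product, so $T$ is h-flat. Hence $\eta:\cC\to L(\cC)$ is a quasi-equivalence for every small $\cC$.

Conversely, suppose that a module $T$ is not flat. Some short exact sequence does not stay exact after tensoring with $T$. Its total complex $M$ is acyclic, while $M\otimes T$ is not. Let $N$ be the cone of a semi-free resolution of $T$. Then $M$ and $N$ are acyclic, but
\[
H(M\otimes N)\cong H(M\otimes T)\neq0.
\]
Define a non-unital DG algebra
\[
A=ke\oplus M\oplus N\oplus(M\otimes N).
\]
Here $e$ is closed of degree $0$, and for $x\in M$, $y\in N$, $t\in M\otimes N$ we put
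\[
ee=e,\qquad ex=x,\qquad ye=y,\qquad xy=x\otimes y,\qquad et=te=t.
\]
All other products of the four summands are zero. This product is associative. The cohomology $H(A)=ke\oplus H(M\otimes N)$ has identity $e$, so $A$ is a weakly unital category with one object.

Suppose that $F:A\to\cD$ is a quasi-equivalence with $\cD$ strictly unital. Then $f_1(e)$ is cohomologous to a strict identity $e'$, and $f_2$ gives a chain homotopy
\begin{equation}\label{homotopy}
f_1\circ m_2\simeq m_2\circ(f_1\otimes f_1).
\end{equation}
Restrict \eqref{homotopy} to $M\otimes ke$. Since $Me=0$, we get
\[
0\simeq m_2(f_1(-),f_1(e))\simeq m_2(f_1(-),e')=f_1|_M.
\]
Now restrict \eqref{homotopy} to $M\otimes N\subset A\otimes A$. The right side is null-homotopic, because $f_1|_M$ is. Thus $f_1$ is null-homotopic on the summand $M\otimes N$ of $A$. This contradicts the injectivity of $f_1$ on cohomology.
\end{proof}

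For $k=\Z$ one can take both $M$ and $N$ to be the complex $\Z\xrightarrow{2}\Z\to\Z/2$. So the resolution in Theorem \ref{main_theo}(1) cannot be omitted, even for a finitely generated complex over the integers.

\subsection{Directed pre-categories}

Following \cite[Section 4.4]{KS}, call a pre-category \emph{directed} if its objects are indexed by $\Z$ and its transversal sequences are the strictly increasing ones. The next statement is \cite[Conjecture 5]{KS}. On each side, the intermediate terms of chains are required to be of the same kind as the ends.

\begin{cor}
Over any graded commutative ring, the quasi-equivalence classes of directed pre-categories correspond bijectively to those of strictly unital $\Ai$-categories with a non-empty countable set of objects.
\end{cor}

\begin{proof}
Let $\cA$ be such a category. Choose $\varphi:\Z\to\Ob\cA$ meeting each isomorphism class of $H^0(\cA)$ at arbitrarily large positive and negative integers. Putting $\cA_{\varphi}(i,j)=\cA(\varphi(i),\varphi(j))$ for $i<j$ defines a directed pre-category. By the choice of $\varphi$, its quasi-isomorphisms are exactly the closed morphisms invertible in $H^0(\cA)$, and $\cA_{\varphi}\to\cA$ is a quasi-equivalence.

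Given another choice $\psi$, put $\chi(2i)=\varphi(i)$ and $\chi(2i+1)=\psi(i)$. This gives quasi-equivalences $\cA_{\varphi}\to\cA_{\chi}\leftarrow\cA_{\psi}$. A quasi-equivalence $F:\cA\to\cB$ gives a local equivalence $\cA_{\varphi}\to\cB_{F\varphi}$. So $\cA\mapsto\cA_{\varphi}$ is well defined on classes.

If $\cC$ is directed, Theorem \ref{main_theo}(1) gives $\cC\leftarrow\cC'\to\cD$ with $\cC'$ directed and $\Ob\cD=\Z$. By the extension property, $\varphi=\id$ is an admissible choice for $\cD$, and $\cC'\to\cD_{\id}$ is a local equivalence. This proves surjectivity.

If $\cA_{\varphi}$ and $\cB_{\psi}$ are quasi-equivalent, then Theorem \ref{main_theo}(2) joins $\cA$ and $\cB$ by a chain of the strictly unital type. In each intermediate term choose a countable set of objects meeting all isomorphism classes, and at the two ends keep all objects. Add the images of these sets along the arrows, which takes finitely many steps. The full subcategories so obtained form a chain with countable terms. This proves injectivity.
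\end{proof}

\begin{thebibliography}{GPS2}

\bibitem[COS]{COS} A.~Canonaco, M.~Ornaghi, P.~Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.

\bibitem[D]{D} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem[E]{E} A.~I.~Efimov, \emph{A proof of the Kontsevich--Soibelman conjecture}, Sb. Math. 202 (2011), no.~4, 527--546; arXiv:0911.0123.

\bibitem[F]{F} K.~Fukaya, \emph{Morse homotopy, $A^\infty$-category, and Floer homologies}, Proceedings of GARC Workshop on Geometry and Topology '93, Seoul National University, 1993, 1--102.

\bibitem[GPS1]{GPS1} S.~Ganatra, J.~Pardon, V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020), 73--200.

\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon, V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024), 499--635.

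\bibitem[Ga]{Ga} R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures 17 (2009), 247--285.

\bibitem[H]{H} A.~Hanlon, \emph{Monodromy of monomially admissible Fukaya--Seidel categories mirror to toric varieties}, Adv. Math. 350 (2019), 662--746.

\bibitem[Ka]{Ka} T.~V.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35 (1980), no.~3, 231--238.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Homological mirror symmetry and torus fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 203--263; arXiv:math/0011041.

\bibitem[Ma]{Ma} D.~Mamaev, \emph{Fukaya categories of surfaces with DG coefficients}, arXiv:2610.36119.

\bibitem[Mo]{Mo} H.~Morimura, \emph{On the abstract wrapped Floer setups}, arXiv:2512.22755.

\bibitem[T]{T} H.~L.~Tanaka, \emph{Unitalities and mapping spaces in $A_\infty$-categories}, arXiv:2407.05532.

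\end{thebibliography}

\end{document}
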